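\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Pn}{\mathscr{P}}
\newcommand{\Pac}{\mathscr{P}_{\mathrm{ac}}}
\newcommand{\Pc}{\mathscr{P}_{\mathrm{c}}}
\newcommand{\f}{f_{\mathrm{cor}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The compressible semi-geostrophic equations]{A short existence proof for the compressible semi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

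\begin{abstract}
We give a short proof of the theorem of Bourne, Egan, Lavier and Pelloni that the 3D compressible semi-geostrophic (SG) equations have, for every compactly supported initial measure, a Lipschitz-in-time weak solution that is a uniform limit of exact particle solutions. The energy-minimising transport plan is unique, and so depends continuously on its target. This one fact yields the particle solutions, by Peano's theorem, and also lets us pass to the limit. No regularity theory for semi-discrete optimal transport is involved, and the fluid domain may be any compact set of positive volume. Separately, under the original convexity assumption on the domain, we recover the uniqueness and $\C^2$ regularity of the particle trajectories from the hydrostatic formula for the mass of a column of fluid.
\end{abstract}

\maketitle

\section{Introduction}

The compressible semi-geostrophic (SG) equations describe the large-scale motion of a rotating atmosphere. In geostrophic variables they take the form
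\begin{equation}\label{eq:PDE}
\partial_t\alpha_t+\nabla\cdot\big(\alpha_t\,J(\mathrm{id}-T_{\alpha_t}^{-1})\big)=0,
\qquad
J=\f\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix}.
\end{equation}
The unknown $\alpha_t$ is a probability measure on the geostrophic domain $\Y$. It determines a density $\sigma_*[\alpha_t]$ on the fluid domain $\X$, namely the minimiser of the geostrophic energy $E(\cdot,\alpha_t)$, and $T_{\alpha_t}$ is the optimal map carrying this density to $\alpha_t$. Precise definitions are in Section~\ref{sec:prelim}.

Bourne, Egan, Lavier and Pelloni \cite{BELP} solved \eqref{eq:PDE} for all compactly supported initial measures by taking a limit of particle solutions. The purpose of this paper is to prove their theorem by a much shorter route.

\subsection{Summary of results}
A measure $\sum_{i=1}^Nm^i\delta_{z^i}$ with masses $m^i>0$ is \emph{well-prepared} if the \emph{heights} $z^1_3,\dots,z^N_3$ of its atoms are pairwise distinct. For measures of this form, \eqref{eq:PDE} reduces to
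\begin{equation}\label{eq:ODE}
\dot z^i=J\big(z^i-C^i(z)\big),\qquad i=1,\dots,N,
\end{equation}
where $C^i(z)$ is the centroid of the fluid that is transported to $z^i$; see \eqref{eq:centroid}.

We number our two theorems as in \cite{BELP}. In both, $\X\subset\R^3$ is a compact set of positive volume. The first also uses the convexity assumption of \cite{BELP}, which is expressed through the diffeomorphism
\begin{equation}\label{eq:Psi}
\Psi(x)=\Big(\f^2x_1,\ \f^2x_2,\ gx_3+\tfrac12\f^2(x_1^2+x_2^2)\Big)
\end{equation}
of $\R^3$, denoted there by $\Phi^{-1}$.

\begin{thm}[Particle solutions]\label{thm:discrete}
Suppose that $\Psi(\X)$ is convex. Let $\tau>0$ and let $\overline\alpha^N=\sum_im^i\delta_{\overline z^i}\in\Pn^N(\Y)$ be well-prepared. Then \eqref{eq:ODE} has exactly one solution on $[0,\tau]$ with $z(0)=\overline z$, and this solution is of class $\C^2$. The curve $\alpha^N_t=\sum_im^i\delta_{z^i(t)}$ is Lipschitz, it is the only weak solution of \eqref{eq:PDE} in $\C([0,\tau];\Pn^N(\Y))$ that starts at $\overline\alpha^N$, and its energy $E(\sigma_*[\alpha^N_t],\alpha^N_t)$ is constant.
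\end{thm}

As in the proof given in \cite{BELP}, uniqueness here is among solutions consisting of $N$ particles. We make no claim about a larger class. The second result is the main theorem of \cite{BELP}.

\begin{thm}[Weak solutions as limits of particle solutions]\label{thm:main}
Let $\tau>0$ and $\overline\alpha\in\Pc(\Y)$. Then \eqref{eq:PDE} has a weak solution $\alpha\in\C^{0,1}([0,\tau];\Pc(\Y))$ with $\alpha_0=\overline\alpha$ and, for every $N\in\N$, a weak solution $\alpha^N\in\C^{0,1}([0,\tau];\Pn^N(\Y))$ with well-prepared initial data, such that
\[
\lim_{N\to\infty}\ \sup_{t\in[0,\tau]}W_1(\alpha^N_t,\alpha_t)=0.
\]
\end{thm}

In \cite{BELP}, Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:discrete}, and so it rests on the continuous differentiability of the centroids. That requires a dual problem, the second derivatives of the dual functional, the differentiability theorem of de Gournay, Kahn and Lebrat \cite{dGKL}, and the convexity of $\Psi(\X)$.

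Our proof of Theorem~\ref{thm:main} needs none of these and does not use Theorem~\ref{thm:discrete}. We minimise the energy over transport plans and show that the minimiser depends continuously on $\alpha$. The centroids are integrals against this plan, so Peano's theorem solves \eqref{eq:ODE}. The weak formulation is linear in the same plan, so limits of solutions are solutions. A short induction then gives convergence along all $N$, where compactness alone gives a subsequence.

Theorem~\ref{thm:discrete} also has a short proof. By hydrostatic balance, the mass of a Laguerre cell along a vertical line is a multiple of a difference of two pressures. Differentiating this explicit expression replaces the appeal to \cite{dGKL} and the surface integrals of \cite[Appendix B]{BELP}.

\subsection{Background}
Geostrophic variables were developed by Hoskins \cite{Hoskins}, and particle solutions originate in the geometric method of Cullen and Purser \cite{CP}. Benamou and Brenier \cite{BB} used optimal transport to construct weak solutions of the incompressible equations. Cullen and Maroofi \cite{CM} did the same for the compressible equations with initial data in $L^r$, $r>1$. Cullen, Gilbert and Pelloni \cite{CGP} gave another proof of that result, based on the Hamiltonian flows of Ambrosio and Gangbo \cite{AG}.

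\subsection{Previous results}
Several of our ingredients come from work on the incompressible equations. Loeper \cite[Theorem 2.2]{Loeper} obtained measure-valued solutions from the compactness and stability of the set of solutions, and Lemma~\ref{lem:compact} is the analogue of his result. Feldman and Tudorascu \cite[Proposition 4.14]{FT} constructed Lipschitz particle solutions by the techniques of \cite{AG}, so the idea that particles can be evolved without differentiating the centroids is not new. Approximation by particles at distinct heights, which cannot collide, is due to Bourne, Egan, Pelloni and Wilkinson \cite{BEPW}. The weak formulation in terms of plans is used in \cite{BCM,CaM,BELP}.

For the compressible equations, the existence and uniqueness of the energy minimiser go back to \cite{CM}. From \cite{BELP} we take the map $\Psi$ and, in Section~\ref{sec:regularity}, the dual functional and the use of diagonal dominance with the implicit function theorem. We prove everything that we need from these works. Our contributions are the reduction of Theorem~\ref{thm:main} to Lemma~\ref{lem:plan}, the treatment of all $N$ in Lemma~\ref{lem:add}, and the column-by-column proof of Lemma~\ref{lem:columns}.

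\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and the classical results that we quote. We prove the continuity of the optimal plan in Section~\ref{sec:plan}, construct particle solutions in Section~\ref{sec:discrete}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:exist}. Theorem~\ref{thm:discrete} is proved afterwards, in Section~\ref{sec:regularity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}
\begin{itemize}
\item The constants $\f,g,\kappa>0$, $\gamma>1$ and $\delta\in(0,1)$ are fixed, and $\Y=\R^2\times(\delta,1/\delta)$.
\item $\X\subset\R^3$ is compact with Lebesgue measure $|\X|>0$, and $R=\max_{x\in\X}|x|$.
\item $x_\h=(x_1,x_2)$ is the horizontal part of $x\in\R^3$.
\item $\Pn(A)$ is the set of Borel probability measures on $A$. Its subsets $\Pac(A)$, $\Pc(A)$ and $\Pn^N(A)$ consist of the measures that are, respectively, absolutely continuous, compactly supported, and supported on exactly $N$ points. An absolutely continuous measure and its density share the same symbol.
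\item $W_1(\alpha,\beta)$ is the infimum of $\int|y-\tilde y|\dd\lambda(y,\tilde y)$ over all couplings $\lambda$ of $\alpha$ and $\beta$. Continuity and Lipschitz continuity of curves in $\Pc(\Y)$ refer to $W_1$.
\item A \emph{plan} is a measure $\pi\in\Pn(\X\times\Y)$. Its marginals are $\pi_\X$ and $\pi_\Y$.
\end{itemize}
These assumptions are weaker than those of \cite[Section 2.1]{BELP}.

\subsection{Classical results}
If $K$ is a compact subset of a Euclidean space, then $\Pn(K)$ is compact for weak convergence, and $W_1$ metrises this convergence. Apart from this fact and standard real analysis, the proof of Theorem~\ref{thm:main} uses two theorems.

\begin{thm}[Peano]\label{thm:peano}
Let $V:\R^n\to\R^n$ be continuous with $\sup_\xi|V(\xi)|/(1+|\xi|)<\infty$. For every initial value, $\dot\xi=V(\xi)$ has a $\C^1$ solution on $[0,\tau]$.
\end{thm}

\begin{thm}[Brenier {\cite{Brenier}, \cite[Theorem 2.12]{Villani}}]\label{thm:brenier}
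Let $\mu,\nu\in\Pc(\R^3)$ with $\mu$ absolutely continuous. Exactly one coupling $\lambda$ of $\mu$ and $\nu$ maximises $\int p\cdot\tilde p\dd\lambda(p,\tilde p)$, and it equals $(\mathrm{id},S)_\#\mu$ for some Borel map $S$.
\end{thm}

\subsection{The compressible SG equations}\label{sec:SG}
The cost function is
\begin{equation}\label{eq:cost}
c(x,y)=\frac1{y_3}\Big(\frac{\f^2}2|x_\h-y_\h|^2+gx_3\Big)
=-\Psi(x)\cdot\frac{(y_1,y_2,-1)}{y_3}+\frac{\f^2|y_\h|^2}{2y_3}.
\end{equation}
Let $\sigma\in\Pac(\X)$ and $\alpha\in\Pc(\Y)$. The last term of \eqref{eq:cost} has the same integral against all couplings of $\sigma$ and $\alpha$. Apply Theorem~\ref{thm:brenier} after the smooth, invertible changes of variables $p=\Psi(x)$ and $\tilde p=(y_1,y_2,-1)/y_3$. It shows that exactly one coupling minimises $\int c\dd\pi$, and that this coupling has the form $(\mathrm{id},T)_\#\sigma$. We call $T$ the \emph{optimal map} and write $\mathcal T_c(\sigma,\alpha)$ for the minimal cost.

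\begin{defn}[Energy and optimal plan]
The \emph{geostrophic energy} is
\[
E(\sigma,\alpha)=\mathcal T_c(\sigma,\alpha)+F(\sigma),\qquad F(\sigma)=\kappa\int_\X\sigma^\gamma\dd x .
\]
We set $F=+\infty$ on $\Pn(\X)\setminus\Pac(\X)$. Lemma~\ref{lem:plan} shows that $E(\cdot,\alpha)$ has a unique minimiser $\sigma_*[\alpha]\in\Pac(\X)$. We let $T_\alpha$ be the optimal map from $\sigma_*[\alpha]$ to $\alpha$, and put $\pi[\alpha]=(\mathrm{id},T_\alpha)_\#\sigma_*[\alpha]$.
\end{defn}

\begin{defn}[Weak solution]
A curve $\alpha\in\C([0,\tau];\Pc(\Y))$ is a \emph{weak solution} of \eqref{eq:PDE} if, for every $\varphi\in\C_c^\infty(\Y\times\R)$,
\begin{equation}\label{eq:weak}
\int_0^\tau\!\!\int_{\X\times\Y}\big[\partial_t\varphi_t(y)+J(y-x)\cdot\nabla\varphi_t(y)\big]\dd\pi[\alpha_t](x,y)\dd t
=\int_\Y\varphi_\tau\dd\alpha_\tau-\int_\Y\varphi_0\dd\alpha_0,
\end{equation}
where $\varphi_t=\varphi(\cdot,t)$.
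\end{defn}

Substituting the definition of $\pi[\alpha_t]$ into \eqref{eq:weak} gives exactly the weak formulation of \cite[Section 2.2]{BELP}.

\section{The energy minimisation problem}\label{sec:plan}

In this section we minimise over the density and the transport simultaneously. Define
\begin{equation}\label{eq:H}
I(\pi)=\int c\dd\pi+F(\pi_\X),\qquad H(\alpha)=\inf\{I(\pi):\pi_\Y=\alpha\}.
\end{equation}

\begin{lemma}[Continuity of the optimal plan]\label{lem:plan}
Let $K\subset\Y$ be compact.
\begin{enumerate}
\item[(i)] For each $\alpha\in\Pn(K)$, the energy $E(\cdot,\alpha)$ has a unique minimiser, its minimum value is $H(\alpha)$, and $\pi[\alpha]$ is the only plan that attains the infimum in \eqref{eq:H}.
\item[(ii)] On $\Pn(K)$, the function $H$ is Lipschitz and the map $\alpha\mapsto\pi[\alpha]$ is weakly continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\sigma_n\rightharpoonup\sigma$ in $\Pn(\X)$ and $F(\sigma_n)$ is bounded, then $\sigma_n\rightharpoonup\sigma$ in the reflexive space $L^\gamma(\X)$, whose norm is weakly lower semi-continuous. Hence $I$ is lower semi-continuous on the compact set $\Pn(\X\times K)$. The constraint $\pi_\Y=\alpha$ is closed, and $I$ is finite at the product of $\alpha$ with the uniform density on $\X$. So the infimum in \eqref{eq:H} is finite and attained.

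All minimisers have the same first marginal, since otherwise the strict convexity of $s\mapsto s^\gamma$ would make the average of two of them better. By Section~\ref{sec:SG}, if $F(\sigma)<\infty$ then the least value of $I$ among couplings of $\sigma$ and $\alpha$ is $E(\sigma,\alpha)$, and only the plan induced by the optimal map attains it. This proves (i).

(ii) Choose $\ell$ such that $c(x,\cdot)$ is $\ell$-Lipschitz on $K$ for all $x\in\X$. Take a coupling $\lambda$ of $\alpha,\beta\in\Pn(K)$ and disintegrate it as $\mathrm d\lambda_y(\tilde y)\dd\alpha(y)$. The plan $\mathrm d\lambda_{T_\alpha(x)}(\tilde y)\dd\sigma_*[\alpha](x)$ has marginals $\sigma_*[\alpha]$ and $\beta$. Using it as a competitor gives
\[
H(\beta)\le H(\alpha)+\ell\int|y-\tilde y|\dd\lambda .
\]
By symmetry, $|H(\alpha)-H(\beta)|\le\ell\,W_1(\alpha,\beta)$.

Now let $\alpha_n\to\alpha$ in $\Pn(K)$, and let $\pi$ be the weak limit of a subsequence of $\pi[\alpha_n]$. Then $\pi_\Y=\alpha$, and $I(\pi)\le\lim_nH(\alpha_n)=H(\alpha)$ by lower semi-continuity. So $\pi=\pi[\alpha]$ by (i). As $\Pn(\X\times K)$ is compact, the whole sequence converges to $\pi[\alpha]$.
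\end{proof}

\section{Discrete solutions of the compressible SG equations}\label{sec:discrete}

Fix a well-prepared measure $\sum_im^i\delta_{\overline z^i}\in\Pn^N(\Y)$ with heights $\theta_i=\overline z^i_3$. Let
\[
Z=\{z\in\Y^N:z^i_3=\theta_i\text{ for all }i\},
\]
which we identify with $\R^{2N}$. Choose smooth functions $\chi_i:\R\to\R$ with $\chi_i(\theta_i)=1$ and $\chi_i(\theta_j)=0$ for $j\ne i$. For $z\in Z$ and $\alpha=\sum_im^i\delta_{z^i}$, the \emph{centroids} are
\begin{equation}\label{eq:centroid}
C^i(z)=\frac1{m^i}\int_{T_\alpha^{-1}(\{z^i\})}x\dd\sigma_*[\alpha](x)
=\frac1{m^i}\int_{\X\times\Y}x\,\chi_i(y_3)\dd\pi[\alpha](x,y).
\end{equation}

\begin{prop}[Existence of particle solutions]\label{prop:particles}
The ODE \eqref{eq:ODE} has a solution $z\in\C^1([0,\tau];Z)$ with $z(0)=\overline z$. It satisfies
\begin{equation}\label{eq:bounds}
|z^i_\h(t)|\le|\overline z^i_\h|+\f R\tau,\qquad|\dot z^i(t)|\le\f\big(|z^i_\h(t)|+R\big),
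\end{equation}
and $\alpha^N_t=\sum_im^i\delta_{z^i(t)}$ is a weak solution of \eqref{eq:PDE} with Lipschitz constant at most $\max_{i,t}|\dot z^i(t)|$.
\end{prop}

\begin{proof}
By \eqref{eq:centroid} and Lemma~\ref{lem:plan}, $C^i$ is continuous on $Z$, and $|C^i|\le R$. The range of $J$ is horizontal, so \eqref{eq:ODE} is an ODE on $Z$, and Theorem~\ref{thm:peano} provides a solution. The first bound in \eqref{eq:bounds} follows from
\[
z^i(t)=e^{tJ}\overline z^i-\int_0^te^{(t-s)J}JC^i(z(s))\dd s,
\]
because $e^{tJ}$ is a rotation about the vertical axis. The second is read off from \eqref{eq:ODE}. The Lipschitz bound holds because $W_1(\alpha^N_s,\alpha^N_t)\le\sum_im^i|z^i(s)-z^i(t)|$. Finally, the integrand in \eqref{eq:weak} is affine in $x$, so its integral against $\pi[\alpha^N_t]$ is
\[
\sum_im^i\big[\partial_t\varphi_t(z^i)+J(z^i-C^i(z))\cdot\nabla\varphi_t(z^i)\big]
=\frac{\mathrm d}{\mathrm dt}\sum_im^i\varphi_t(z^i(t)).
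\]
Integrating in time gives \eqref{eq:weak}.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

Given $\overline\alpha\in\Pc(\Y)$, choose $r>0$ and a compact interval $A\subset(\delta,1/\delta)$ of positive length such that $\overline\alpha$ is supported in the cylinder $K_0=\{|y_\h|\le r\}\times A$. Put
\[
K=\{|y_\h|\le r+\f R\tau\}\times A,\qquad\Lambda=\f(r+\f R\tau+R).
\]
Let $\Sol$ be the set of all $\Lambda$-Lipschitz weak solutions $[0,\tau]\to\Pn(K)$, with the metric $d(\alpha,\beta)=\sup_tW_1(\alpha_t,\beta_t)$. Let $\Sol_N$ consist of the elements of $\Sol$ of the form $\sum_{i=1}^Nm^i\delta_{z^i(t)}$, where the $m^i$ are positive constants and the $z^i$ are $\Lambda$-Lipschitz paths with constant, pairwise distinct heights. By Proposition~\ref{prop:particles},
\begin{equation}\label{eq:start}
\text{every well-prepared }\mu\in\Pn^N(K_0)\text{ is the initial value of a curve in }\Sol_N .
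\end{equation}

\begin{lemma}[Compactness of the set of solutions]\label{lem:compact}
The metric space $\Sol$ is compact.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, any sequence in $\Sol$ has a subsequence $\beta^n$ that converges uniformly to a $\Lambda$-Lipschitz curve $\beta$ in $\Pn(K)$. Lemma~\ref{lem:plan} gives $\pi[\beta^n_t]\rightharpoonup\pi[\beta_t]$ for every $t$. The integrand in \eqref{eq:weak} is continuous and bounded on $\X\times K\times[0,\tau]$, so \eqref{eq:weak} passes to the limit by dominated convergence. Hence $\beta\in\Sol$.
\end{proof}

The next lemma is needed only to obtain convergence along all $N$, as opposed to a subsequence.

\begin{lemma}[Adding particles of small mass]\label{lem:add}
Every well-prepared $\mu\in\Pn^N(K_0)$ is the initial value of a curve in $\bigcap_{k\ge0}\overline{\Sol_{N+k}}$.
\end{lemma}

\begin{proof}
By compactness of $\Sol$, it is enough to find for each $k$ a curve that starts at $\mu$ and lies in
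\[
\Sol_N\cap\overline{\Sol_{N+1}}\cap\dots\cap\overline{\Sol_{N+k}}.
\]
We use induction on $k$, for all $N$ and $\mu$ at once. The case $k=0$ is \eqref{eq:start}.

Let $k\ge1$, and pick $y\in K_0$ at a height not occupied by $\mu$. For $\varepsilon\in(0,1)$, the induction hypothesis gives
\[
\beta^\varepsilon\in\Sol_{N+1}\cap\overline{\Sol_{N+2}}\cap\dots\cap\overline{\Sol_{N+k}}
\qquad\text{with}\qquad\beta^\varepsilon_0=(1-\varepsilon)\mu+\varepsilon\delta_y .
\]
By the Arzel\`a--Ascoli theorem, the $N$ paths issuing from the atoms of $\mu$ converge uniformly along some sequence $\varepsilon\to0$. The remaining path stays in $K$ and carries mass $\varepsilon$. So $\beta^\varepsilon$ converges along this sequence to a curve $\beta$ that starts at $\mu$ and is carried by the $N$ limit paths. These are $\Lambda$-Lipschitz and have the same heights as the atoms of $\mu$. Since $\beta\in\Sol$ by Lemma~\ref{lem:compact}, we get $\beta\in\Sol_N$. As a limit of the $\beta^\varepsilon$, it also lies in the closed sets $\overline{\Sol_{N+1}},\dots,\overline{\Sol_{N+k}}$.
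\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finitely supported measures are dense in $\Pn(K_0)$, and each becomes well-prepared after an arbitrarily small vertical displacement of its atoms within $K_0$. So there are well-prepared measures $\mu_n\in\Pn^{N_n}(K_0)$ with $\mu_n\to\overline\alpha$. Let $\beta^n$ be the curve starting at $\mu_n$ given by Lemma~\ref{lem:add}. By Lemma~\ref{lem:compact} we may assume that $\beta^n\to\alpha$ in $\Sol$. Then $\alpha$ is a Lipschitz weak solution with $\alpha_0=\overline\alpha$.

For every $N\ge N_n$ we have $\beta^n\in\overline{\Sol_N}$, and therefore $\operatorname{dist}(\alpha,\Sol_N)\le d(\alpha,\beta^n)$. It follows that $\operatorname{dist}(\alpha,\Sol_N)\to0$ as $N\to\infty$. Each $\Sol_N$ is nonempty by \eqref{eq:start}. To finish, choose $\alpha^N\in\Sol_N$ with $d(\alpha,\alpha^N)\le\operatorname{dist}(\alpha,\Sol_N)+1/N$.
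\end{proof}

\section{Uniqueness and regularity of discrete solutions}\label{sec:regularity}

It remains to prove Theorem~\ref{thm:discrete}. We use the notation of Section~\ref{sec:discrete} and label the particles so that $\theta_1<\dots<\theta_N$. For $q=(w,z)\in\R^N\times Z$ and $x\in\R^3$, put
\[
u_i(x)=w^i-c(x,z^i),\qquad u=\max_iu_i,\qquad L^i=\{x\in\X:u_i(x)=u(x)\},
\]
leaving the dependence on $q$ implicit. Along vertical lines $u_i$ is affine with slope $-g/\theta_i$, and these slopes are distinct. So for $i\ne j$, the set $\{u_i=u_j\}$ is a graph $x_3=\eta_{ij}(x_\h,q)$, where $\eta_{ij}$ is a polynomial. In particular the \emph{Laguerre cells} $L^i$ overlap only in null sets.

Let $P(t)=\sup_{s\ge0}(st-\kappa s^\gamma)$. This is a positive multiple of $t_+^{\gamma/(\gamma-1)}$, where $t_+=\max\{t,0\}$, and the supremum is attained at $s=P'(t)$. Both $P$ and $P'$ are continuous, vanish on $(-\infty,0]$, and increase strictly on $[0,\infty)$. Define
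\[
M^i(q)=\int_{L^i}P'(u_i)\dd x,\qquad B^i(q)=\int_{L^i}x_\h\,P'(u_i)\dd x .
\]
The following lemma is the part of the duality theory of \cite[Section 3]{BELP} that we need.

\begin{lemma}[Optimal weights]\label{lem:weights}
For each $z\in Z$ there is a $w\in\R^N$ with $M(w,z)=m$. For any such $w$, we have $C^i_\h(z)=B^i(w,z)/m^i$.
\end{lemma}

\begin{proof}
Consider the continuous function $G(w)=m\cdot w-\int_\X P(u)\dd x$. Since the cells overlap in null sets, differentiation under the integral gives $\partial G/\partial w^i=m^i-M^i$. With $\overline w=\max_iw^i$ and $c_0=\max_i\max_{x\in\X}c(x,z^i)$,
\[
G(w)\le-\sum_im^i(\overline w-w^i)+\big[\overline w-|\X|P(\overline w-c_0)\big].
\]
The bracket tends to $-\infty$ as $\overline w\to\pm\infty$, so $G(w)\to-\infty$ as $|w|\to\infty$. Hence $G$ has a maximiser, and there $M=m$.

Now take any $w$ with $M(w,z)=m$, and let $\alpha=\sum_im^i\delta_{z^i}$. Since $c(x,z^i)\ge w^i-u(x)$, every plan $\pi$ with marginals $\sigma\in\Pac(\X)$ and $\alpha$ satisfies
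\[
I(\pi)\ge m\cdot w+\int_\X(\kappa\sigma^\gamma-u\sigma)\dd x\ge G(w).
\]
The plan $\sum_i\big(P'(u_i)\mathbf 1_{L^i}\dd x\big)\otimes\delta_{z^i}$ has second marginal $\alpha$ and makes both inequalities equalities. By Lemma~\ref{lem:plan} it is $\pi[\alpha]$, and \eqref{eq:centroid} gives the claim.
\end{proof}

\begin{lemma}[Integration along columns]\label{lem:columns}
Suppose that $\Psi(\X)$ is convex. Then the set $U=\{q:M^i(q)>0\text{ for all }i\}$ is open, $M$ and $B$ are of class $\C^1$ on $U$, and the matrix $D_wM$ is invertible at every point of $U$.
\end{lemma}

\begin{proof}
\emph{Step 1: the hydrostatic formula.} Let $\X_\h=\{x_\h:x\in\X\}$. As $\Psi$ maps vertical lines affinely onto vertical lines, the section of $\X$ above $\xi\in\X_\h$ is an interval $[a(\xi),b(\xi)]$. The section of $L^i$ is then the possibly empty interval $[a_i,b_i]$, where
\[
a_i=\max\big(\{a\}\cup\{\eta_{ij}:j<i\}\big),\qquad b_i=\min\big(\{b\}\cup\{\eta_{ij}:j>i\}\big).
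\]
Since $\partial_{x_3}[P(u_i)]=-(g/\theta_i)P'(u_i)$, the integral of $P'(u_i)$ over this section is
\begin{equation}\label{eq:column}
\rho_i(\xi,q)=\frac{\theta_i}g\Big[P\big(u_i(\xi,a_i)\big)-P\big(u_i(\xi,b_i)\big)\Big]_+ .
\end{equation}
(Physically, $P(u)$ is the pressure.) The formula is also correct when $a_i\ge b_i$, because $P(u_i)$ is non-increasing in $x_3$. Thus
\begin{equation}\label{eq:fubini}
M^i(q)=\int_{\X_\h}\rho_i(\xi,q)\dd\xi,\qquad B^i(q)=\int_{\X_\h}\xi\,\rho_i(\xi,q)\dd\xi .
\end{equation}
By \eqref{eq:column}, $\rho_i(\xi,\cdot)$ is locally Lipschitz, uniformly in $\xi\in\X_\h$. In particular $M$ is continuous and $U$ is open.

\emph{Step 2: almost no column has a tie.} Fix $q_0\in U$, so that every cell has positive volume. We claim that for almost every $\xi\in\X_\h$ the numbers $\eta_{ij}(\xi,q_0)$, $j\ne i$, differ from one another and from $a(\xi)$ and $b(\xi)$.

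For distinct $i,j,k$, the polynomial $\eta_{ij}(\cdot,q_0)-\eta_{ik}(\cdot,q_0)$ vanishes either on a null set or identically. In the second case $u_i,u_j,u_k$ all agree at one point of each vertical line. Everywhere else on that line, the one with the middle slope is smaller than one of the other two. Its cell is then null, which is a contradiction.

By \eqref{eq:cost}, the set $\Pi=\Psi(\{u_i=u_j\})$ is a plane. The convex set $\Psi(\X)$ has positive volume on both sides of $\Pi$, since it contains $\Psi(L^i)$ and $\Psi(L^j)$. So $\Pi$ contains an interior point of $\Psi(\X)$. Each ray in $\Pi$ from this point meets $\partial\Psi(\X)$ exactly once, so $\Pi\cap\partial\Psi(\X)$ has zero area. If $\eta_{ij}(\xi,q_0)$ equals $a(\xi)$ or $b(\xi)$, then $\f^2\xi$ lies in the horizontal projection of this set, which is null. This proves the claim.

\emph{Step 3: differentiation.} For $\xi$ as in the claim, the numbers $a$, $b$ and $\eta_{ij}$, $j\ne i$, keep their order for all $q$ in some neighbourhood of $q_0$. On this neighbourhood $a_i$ and $b_i$ are smooth in $q$, and $\rho_i(\xi,\cdot)$ is either zero or given by \eqref{eq:column} without the positive part. So it is $\C^1$ there. By the Lipschitz bound of Step 1 and dominated convergence, the partial derivatives of $M^i$ and $B^i$ exist at each $q_0\in U$ and are found by differentiating \eqref{eq:fubini} under the integral. If $q_n\to q_0$ in $U$, then $\nabla_q\rho_i(\xi,q_n)\to\nabla_q\rho_i(\xi,q_0)$ for almost every $\xi$. Dominated convergence now shows that these partial derivatives are continuous.

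\emph{Step 4: invertibility.} For $j\ne i$, increasing $w^j$ shrinks $L^i$ and does not change $u_i$, so $\partial M^i/\partial w^j\le0$. Adding the same constant to all the weights does not change $a_i$ or $b_i$, so
\[
\sum_{j=1}^N\frac{\partial M^i}{\partial w^j}
=\frac{\theta_i}g\int_{\{a_i<b_i\}}\Big[P'\big(u_i(\xi,a_i)\big)-P'\big(u_i(\xi,b_i)\big)\Big]\dd\xi .
\]
The integrand is non-negative, and it is positive wherever $\rho_i>0$. Since $M^i>0$, the sum is positive. Hence $D_wM$ is strictly diagonally dominant, and so invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
\emph{The ODE.} Given $z_0\in Z$, Lemma~\ref{lem:weights} provides $w_0$ with $M(w_0,z_0)=m$. By Lemma~\ref{lem:columns} and the implicit function theorem, there is a $\C^1$ map $w(z)$ near $z_0$ with $M(w(z),z)=m$. Hence $C^i_\h(z)=B^i(w(z),z)/m^i$ is $\C^1$. As $JC^i$ depends only on $C^i_\h$, the vector field in \eqref{eq:ODE} is $\C^1$ on $Z$. The solution given by Proposition~\ref{prop:particles} is therefore unique and of class $\C^2$. The same proposition shows that $\alpha^N$ is a Lipschitz weak solution.

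\emph{Uniqueness of the weak solution.} Let $\beta\in\C([0,\tau];\Pn^N(\Y))$ be a weak solution starting at $\overline\alpha^N$. For $s$ close to $t$, each of the $N$ atoms of $\beta_t$ has an atom of $\beta_s$ nearby, and this accounts for all the atoms of $\beta_s$. So the supports stay in a compact subset of $\Y$, and \eqref{eq:weak} holds for all smooth $\varphi$.

Let $\psi\in\C_c^\infty(0,\tau)$. Testing with $\psi(t)\chi(y_3)$, for arbitrary smooth $\chi$, shows that the distribution of $y_3$ under $\beta_t$ is constant. Hence $\beta_t=\sum_im^i\delta_{\tilde z^i(t)}$ with $\tilde z(t)\in Z$, and $m^i\tilde z^i(t)=\int y\,\chi_i(y_3)\dd\beta_t$ is continuous in $t$. Testing with $\psi(t)\chi_i(y_3)y_k$, $k=1,2$, shows that $\tilde z$ solves \eqref{eq:ODE} in the sense of distributions, and hence classically. So $\tilde z=z$.

\emph{Conservation of energy.} By Lemma~\ref{lem:plan} the energy is $H(\alpha^N_t)$, which is Lipschitz in $t$. Let $t\in(0,\tau)$ be a point of differentiability. Moving each target $z^i(t)$ of the plan $\pi[\alpha^N_t]$ to $z^i(s)$ produces a competitor for $H(\alpha^N_s)$, so
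\[
H(\alpha^N_s)-H(\alpha^N_t)\le\sum_i\int_{\X\times\{z^i(t)\}}\big[c(x,z^i(s))-c(x,z^i(t))\big]\dd\pi[\alpha^N_t].
\]
Both sides vanish at $s=t$, so their derivatives there agree. Since $\dot z^i$ is horizontal and $J$ is skew-symmetric, this gives
\[
\frac{\mathrm d}{\mathrm dt}H(\alpha^N_t)=\sum_i\frac{m^i\f^2}{\theta_i}\,\big(z^i-C^i(z)\big)\cdot J\big(z^i-C^i(z)\big)=0 .
\]
This holds for almost every $t$, so the energy is constant.
\end{proof}

\begin{rmk}[Cylindrical domains]
Theorem~\ref{thm:discrete} also holds for $\X=\X_\h\times[a,b]$, where $\X_\h\subset\R^2$ is any compact set of positive area and $a<b$. Convexity was used only to show that the vertical sections of $\X$ are intervals and that $\{\eta_{ij}=a\}$ and $\{\eta_{ij}=b\}$ are null. For a cylinder the first is clear. The second holds because $\eta_{ij}(\cdot,q)$ is a polynomial with leading term $-\f^2|\xi|^2/(2g)$. According to \cite[Appendix A]{BELP}, Lavier has treated rectangular boxes by a separate argument. We have not seen that argument, and it may overlap with ours.
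\end{rmk}

\end{document}
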